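\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathbbm 1}
\newcommand{\BB}{\mathcal B}
\newcommand{\rd}{\mathrm d}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp oscillation bounds for symmetric Birkhoff sums of nearly extremal infinite measure-preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an invertible, boundedly rationally ergodic transformation of an infinite measure space. The symmetric Birkhoff sums of a positive observable of integral one, divided by twice the return sequence, have almost surely constant upper and lower limits $\ub\ge 1\ge\lb$. Aaronson, Kosloff and Weiss asked for the best lower bound for $\ub-\lb$. Their examples satisfy $\ub-\lb\ge 1/2$ and $\lb/\ub\le 1/2$, with equality when $(\ub,\lb)=(1,1/2)$. In this paper we show that the first inequality holds for every system with $\ub$ close to $1$, whereas the second one is false in general. Both facts follow from an exact asymptotic formula: the supremum of $\lb/\ub$ over the systems with $\ub\le 1+\eta$ is $\frac12+(\frac{\log 2}{2}+o(1))\,\eta/\log(1/\eta)$ as $\eta\to0$. We assume neither mixing nor regular variation.
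\end{abstract}

\subjclass[2020]{37A40, 60F15, 28A80}
\keywords{Infinite ergodic theory; symmetric Birkhoff sums; bounded rational ergodicity; P\'olya peaks}

\maketitle

\section{Introduction}

Let $(X,\BB,\mu)$ be a $\sigma$-finite measure space of infinite mass, and let $T:X\to X$ be invertible, conservative, ergodic and measure-preserving. With an observable $f\in L^1(X,\mu)$ we associate its one-sided and its \emph{symmetric Birkhoff sums}
\[
S_nf:=\sum_{k=0}^{n-1}f\circ T^k,\qquad \Sigma_nf:=\sum_{|k|\le n}f\circ T^k .
\]
By a theorem of Aaronson \cite[Thm. 2.4.2]{aa-book}, for $f>0$ no sequence of constants keeps the normalised sums $S_nf$ almost surely away from both zero and infinity. The symmetric sums can behave better. Maucourant and Schapira \cite{ms} found systems for which $\Sigma_nf$ is almost surely comparable with a deterministic sequence. Aaronson, Kosloff and Weiss \cite{akw} showed that such systems are boundedly rationally ergodic. They therefore have a canonical return sequence $(a_n)$, and there are constants $\lb\le1\le\ub$ such that for all non-negative $f\in L^1(X,\mu)$
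\begin{equation}\label{betas}
\limsup_{n\to\infty}\frac{\Sigma_nf}{2a_n}=\ub\int_Xf\,\rd\mu,\qquad
\liminf_{n\to\infty}\frac{\Sigma_nf}{2a_n}=\lb\int_Xf\,\rd\mu\qquad\text{$\mu$-a.e.}
\end{equation}

The main theorem of \cite{akw} is that $\lb<\ub$. Kosloff \cite{kosloff} proved the universal bound $\ub-\lb\ge1/5000$. He also proved that under any normalisation giving a positive and finite lower limit, the ratio of the lower to the upper limit is at most $10001/10002$. Both papers ask for the best constant in the bound for $\ub-\lb$, and observe that their examples do not go below $1/2$. The value $1/2$ is attained with $(\ub,\lb)=(1,1/2)$ by systems whose return times are sufficiently mixing and obey a strong law after the largest one is deleted, as in the theorems of Diamond and Vaaler \cite{dv} and of Aaronson and Nakada \cite{an}. Kosloff points out that the classes studied in \cite{akw} even satisfy $\lb/\ub\le1/2$. If this held in general, it would imply $\ub-\lb\ge1/2$.

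In this paper we solve the problem for all systems with $\ub$ close to its least possible value $1$. We prove that in this range the best constant is $1/2$, and that it is attained only at the pair $(1,1/2)$ (see Theorem \ref{th-gap}). On the other hand, the inequality $\lb/\ub\le1/2$ fails arbitrarily close to this pair, and we determine to leading order by how much it can fail (see Theorem \ref{th-ratio}). Both results come from a sharp relation between $\ub$ and the growth of the return sequence (see Theorem \ref{th-index}).

The main estimate is a truncation argument for long excursions. An upper bound for the symmetric sums forces each block of consecutive return times to have a certain minimal length. If the return sequence grows more slowly than linearly, then $k$ consecutive blocks are together longer than $k$ times this minimum. The excess may be carried by a single long excursion, but even after each block is truncated enough of it remains to lower the mean number of visits. This step uses only stationarity. It is combined with a maximum principle for convex kernels, of the kind familiar from potential theory, and with the P\'olya peaks of Drasin and Shea \cite{ds}, which take the place of regular variation. The examples are built from self-similar measures with heavy ends. In geometric measure theory, qualitative relatives of the main estimate are the results of Falconer and Springer \cite{fs} and of Marstrand \cite{marstrand} on average densities in non-integer dimension.

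Section \ref{setting} contains the definitions and the three theorems. The examples are presented in Section \ref{sec-examples}. We prove the theorems in Section \ref{proofs} and verify the properties of the examples in Section \ref{proofs-ex}. The facts on growth indices that we use are gathered in Appendix \ref{app}.

Let us finally say what is left open. We do not determine the infimum of $\ub-\lb$ over \emph{all} systems. We expect it to be $1/2$, but our proof covers only a neighbourhood of $\ub=1$, and the size of this neighbourhood comes from a compactness argument. Our examples show that the general case cannot be obtained by bounding the ratio $\lb/\ub$ alone.

\section{The setting and main results}\label{setting}

All the transformations $T$ below are invertible, conservative and ergodic, and preserve an infinite $\sigma$-finite measure $\mu$. We use the notation $\Sigma_rf$ also for real $r\ge0$.

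\begin{definition}\label{def-bre}
The transformation $T$ is \emph{boundedly rationally ergodic} if there are a set $E\in\BB$ with $0<\mu(E)<\infty$ and a constant $C$ such that for all $n\ge1$
\[
S_n\UU_E\le C\,a_n\quad\text{a.e. on $E$},\qquad\text{where}\quad a_n:=\frac1{\mu(E)^2}\sum_{k=0}^{n-1}\mu(E\cap T^{-k}E).
\]
We call $(a_n)$ the \emph{return sequence} of $T$, and we write $a(r):=a_{\lceil r\rceil}$ for $r>0$.
\end{definition}

The sequence $(a_n)$ is non-decreasing and unbounded, with bounded increments. Almost every orbit visits $E$ at most $Ca_n$ times in any $n$ consecutive steps. Integrating $S_{2n}\UU_E\le2Ca_n$ over $E$ we obtain
\begin{equation}\label{doubling}
a(2r)=O(a(r)).
\end{equation}
We need the following known facts, for which we refer to \cite{aa-bre} and \cite[\S1]{akw}.

\begin{lemma}\label{known}
Let $T$ and $E$ be as in Definition \ref{def-bre}.
\begin{itemize}
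\item[(i)] Up to asymptotic equivalence $(a_n)$ does not depend on $E$, and every measurable $B\subset E$ of positive measure satisfies $\sum_{k=0}^{n-1}\mu(B\cap T^{-k}B)\sim\mu(B)^2a_n$.
\item[(ii)] There are constants $0\le\lb(T)\le1\le\ub(T)<\infty$ for which \eqref{betas} holds.
\item[(iii)] $\liminf_nS_n\UU_E/a_n=0$ almost everywhere.
\end{itemize}
\end{lemma}

Our first result answers the question of \cite{akw,kosloff} for systems with a small upper limit.

\begin{theorem}\label{th-gap}
There is an absolute constant $\eta_0>0$ such that every boundedly rationally ergodic $T$ with $\ub(T)\le1+\eta_0$ satisfies
\[
\ub(T)-\lb(T)\ge\frac12+\frac{\ub(T)-1}{4}.
\]
In this class the minimum of $\ub-\lb$ is $1/2$, and it is attained exactly when $(\ub,\lb)=(1,1/2)$.
\end{theorem}

It is a consequence of the following more precise statement. For $\eta>0$ let $\mathcal T_\eta$ be the class of boundedly rationally ergodic transformations with $\ub\le1+\eta$.

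\begin{theorem}\label{th-ratio}
As $\eta\to0^+$,
\[
\sup_{T\in\mathcal T_\eta}\frac{\lb(T)}{\ub(T)}=\frac12+\Big(\frac{\log2}{2}+o(1)\Big)\frac{\eta}{\log(1/\eta)}.
\]
In particular there are transformations with $\lb/\ub>1/2$.
\end{theorem}

We measure the growth of the return sequence by its lower Matuszewska index
\[
s(T):=\sup\Big\{p\in\R\,:\,\liminf_{t,r\to\infty}\frac{a(tr)}{t^p\,a(r)}>0\Big\}\in[0,1].
\]
If $(a_n)$ is regularly varying, then $s(T)$ is its index.

\begin{theorem}\label{th-index}
As $\eta\to0^+$,
\[
\inf_{T\in\mathcal T_\eta}s(T)=1-(1+o(1))\frac{\eta}{\log(1/\eta)}.
\]
Moreover, if $\ub(T)=1$ then $(a_n)$ is regularly varying with index $1$.
\end{theorem}

The universal bounds in these theorems rest on two inequalities which are valid for every value of $\ub$.

\begin{proposition}\label{prop-main}
Let $T$ be boundedly rationally ergodic with $s=s(T)>0$. Then for every integer $k\ge1$
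\begin{equation}\label{main-ineq}
\frac{(1+s)(2^s-1)}{2\,\ub(T)}\le1-\frac{1-(1+k^{1/s}-k)^{-s}}{k}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop-edge}
Every boundedly rationally ergodic $T$ satisfies $\lb(T)\le2^{-s(T)}\,\ub(T)$.
\end{proposition}

\section{Examples and applications}\label{sec-examples}

The two families of this section are towers. Given a two-sided ergodic stationary sequence $(\varphi_i)$ of positive integers, the \emph{tower over $(\varphi_i)$} is the Kakutani tower of height $\varphi_1$ over the shift. It is invertible, conservative and ergodic. Its base $E$ has measure one, the successive return times to $E$ are the $\varphi_i$, and the total measure is $\EE\varphi_1$.

\subsection{Return times with a trimmed strong law}\label{subsec-trim}
Let the $\varphi_i$ be independent, with infinite mean and
\[
\sum_{n\ge1}n\left(\frac{\mathbb P(\varphi_1\ge n)}{\EE\min\{\varphi_1,n\}}\right)^2<\infty ,
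\]
for instance with $\mathbb P(\varphi_1\ge n)=1/n$. By \cite[Prop. 1 and Thm. 5]{akw}, the tower is boundedly rationally ergodic and has $\ub=1$ and $\lb=1/2$. Thus the minimum in Theorem \ref{th-gap} is attained.

\subsection{Self-similar return times with heavy ends}
At the beginning of a long excursion the symmetric sum sees visits on one side only. This is the source of the factor $1/2$ above. To beat it, we make the visits denser near both ends of every long excursion. The following measure is the model for such a set of visits. We write $B(x,r):=[x-r,x+r]$.

\begin{lemma}\label{lem-measure}
For all small $\eps>0$ outside a countable set there are a non-atomic probability measure $\nu$ on $[0,1]$ and a constant
\[
c_\eps\ge1-(1+o(1))\,\eps\log(1/\eps)
\]
with the following properties, where $s=1-\eps$ and the terms $o(\eps)$ depend only on $\eps$.
\begin{itemize}
\item[(a)] $\nu(I)\le(1+o(\eps))|I|^s$ for every interval $I$.
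\item[(b)] $\nu(B(x,r))\ge(1-o(\eps))\,r^s$ for all $x\in\supp\nu$ and $0<r\le1/4$.
\item[(c)] For fixed $\eps$, uniformly over intervals $I$ and radii $r>0$,
\[
\frac1{\nu(I)}\int_I\frac{\nu(B(x,r))}{(2r)^s}\,\rd\nu(x)\longrightarrow c_\eps\qquad\text{as }\ \frac{\nu(I)}{r^s}\to\infty .
\]
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop-ex}
For $\eps$ as in Lemma \ref{lem-measure} there is a boundedly rationally ergodic tower $T_\eps$ of infinite measure with $2a_n\sim c_\eps(2n)^{1-\eps}$, such that as $\eps\to0$
\[
\ub(T_\eps)\le1+(1+o(1))\,\eps\log(1/\eps),\qquad
\frac{\lb(T_\eps)}{\ub(T_\eps)}\ge\frac12+\Big(\frac{\log2}2-o(1)\Big)\eps .
\]
\end{proposition}

The lemma and the proposition are proved in Section \ref{proofs-ex}.

\subsection{Two consequences}
By Proposition \ref{prop-ex}, the constant $10001/10002$ in Kosloff's theorem on arbitrary normalisations cannot be replaced by $1/2$, not even when the normalising sequence is a power of $n$.

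Next, the return sequence of a boundedly rationally ergodic transformation can grow arbitrarily slowly (see \cite{aa-bre} and \cite[\S3]{akw}). In \cite[Thm. 4]{akw} slow growth is excluded under the assumption of weak pointwise dual ergodicity. Theorem \ref{th-index} excludes it using only the size of the upper limit: for every $p<1$ there is $\eta>0$ such that $a_n/n^p\to\infty$ for all $T\in\mathcal T_\eta$.

\section{Proofs of the main results}\label{proofs}

\subsection{The set of visits}\label{subsec-visits}
Let $T$ and $E$ be as in Definition \ref{def-bre}, and fix $u>u'>\ub(T)$. By Egorov's theorem there is $B\subset E$ with $u\mu(B)>u'\mu(E)$ on which $\Sigma_r\UU_E\le2u'\mu(E)a(r)$ for all $r$ beyond a fixed threshold. We regard $B$ as a probability space, with the normalised restriction of $\mu$ and expectation $\EE$. For $x\in B$ let
\[
Z=Z(x):=\{k\in\Z:T^kx\in B\}=\{\dots<\tau_{-1}<\tau_0=0<\tau_1<\dots\},
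\]
and set
\[
N(y,r):=\#(Z\cap[y-r,y+r]),\qquad h(r):=\EE N(0,r).
\]
The sequence $(\tau_i-\tau_{i-1})$ is stationary. The function $h\ge1$ is non-decreasing, with jumps of size at most $2$, and $h(r)\sim2\mu(B)a(r)$ by Lemma \ref{known}(i). Hence there is $r_0$ such that almost surely
\begin{equation}\label{upper}
N(z,r)\le u\,h(r)\qquad\text{for all $z\in Z$ and $r\ge r_0$.}
\end{equation}
In particular an interval of length $r\ge r_0$ contains at most $uh(r)$ points of $Z$, so that $h(2r)\le4uh(r)$. Finally, the invariance of $\mu$ gives for every measurable $g\ge0$
\begin{equation}\label{transport}
\EE\sum_{z\in Z,\ |z|\le r}g(T^zx)=\EE\big[N(0,r)\,g(x)\big].
\end{equation}

We first prove a qualitative form of Theorem \ref{th-index}. The use of the analyticity of Gaussian potentials is taken from Kirchheim and Preiss \cite{kp}.

\begin{lemma}\label{lem-qual}
For all $t>1$ and $\delta>0$ there is $\eta>0$ such that every $T\in\mathcal T_\eta$ satisfies
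\[
\limsup_{r\to\infty}\Big|\frac{a(tr)}{a(r)}-t\Big|\le\delta .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of systems as above, with data $Z_j$, $N_j$, $h_j$, $r_{0,j}$ and constants $2\ge u_j\to1$, and there are radii $R_j$ such that
\[
R_j\ge j\,r_{0,j},\qquad h_j(R_j)\ge j\,h_j(r_{0,j}),\qquad |g_j(t)-t|>\delta,
\]
where $g_j(r):=h_j(rR_j)/h_j(R_j)$. Consider the random measures
\[
\nu_j:=\frac1{h_j(R_j)}\sum_{z\in Z_j}\delta_{z/R_j}.
\]
They give mass at most $2$ to every interval of length one. By the doubling bound for $h_j$, for each fixed $r>0$ the numbers $g_j(r)$ stay bounded away from $0$ and $\infty$. By \eqref{upper}, for large $j$ the variable $\nu_j(B(0,r))$ is at most $u_j$ times its mean $g_j(r)$. Therefore
\begin{equation}\label{conc1}
\EE\,|\nu_j(B(0,r))-g_j(r)|\to0 .
\end{equation}
Now let
\[
G_j(y):=\int e^{-(y-w)^2}\rd\nu_j(w)=\int_0^\infty\nu_j(B(y,r))\,2re^{-r^2}\rd r,\qquad c_j:=\EE G_j(0).
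\]
The sequence $(c_j)$ is bounded, and $G_j(0)\le u_jc_j+O(j^{-2})$ by \eqref{upper}. Hence $\EE|G_j(0)-c_j|\to0$, and \eqref{transport} gives for every $L$
\begin{equation}\label{conc2}
\EE\int_{-L}^L|G_j-c_j|\,\rd\nu_j\to0 .
\end{equation}
By a diagonal argument we choose one realisation of each $\nu_j$ so that \eqref{conc1} and \eqref{conc2} hold without the expectation, for $r=t$, for all rational $r>0$ and for all $L\in\N$. Along a subsequence $\nu_j$ converges vaguely to a measure $\nu$ and $c_j$ converges to a number $c$. By the uniform bound on unit intervals, $G_j$ converges locally uniformly to the real analytic function $G(y)=\int e^{-(y-w)^2}\rd\nu(w)$. By \eqref{conc2} we have $G=c$ on $\supp\nu$, and by \eqref{conc1} we have $0\in\supp\nu$.

Suppose that $0$ is not isolated in $\supp\nu$. Then $G$ is constant, and taking Fourier transforms shows that $\nu$ is a multiple of Lebesgue measure. Since $g_j(1)=1$, it follows that $g_j(t)\to t$, a contradiction.

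Hence $0$ is isolated, and there is a rational $b>0$ such that $g_j(b)$ and $g_j(2b)$ both tend to $\nu(\{0\})>0$. Put $r_j:=bR_j$ and $m_j:=h_j(r_j)$. Then $h_j(2r_j)\sim m_j$ and $m_j/h_j(r_{0,j})\to\infty$. Since the jumps of $h_j$ are bounded, there is $\rho_j\in[r_{0,j},r_j]$ with $h_j(\rho_j)\sim3m_j/4$. We return to the random sets $Z_j$ and let $C_j:=Z_j\cap[-r_j,r_j]$. By \eqref{transport} and \eqref{upper},
\[
\EE\sum_{z\in C_j}\big(u_jh_j(\rho_j)-N_j(z,\rho_j)\big)\le u_j(u_j-1)\,m_j\,h_j(\rho_j)=o(m_j^2),
\]
and all the summands are non-negative. Together with \eqref{conc1} and \eqref{upper}, this gives realisations for which
\[
\#C_j\sim m_j,\qquad N_j(0,2r_j)\sim m_j,
\]
and all but $o(m_j)$ points $z\in C_j$ satisfy $N_j(z,\rho_j)\ge2m_j/3$. For such a point $z$, the interval $B(z,\rho_j)\subset[-2r_j,2r_j]$ contains more than half of $C_j$. It therefore contains a fixed median point $y_j\in C_j$. It follows that $N_j(y_j,\rho_j)\ge(1-o(1))m_j$, which contradicts \eqref{upper}.
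\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
Fix $u>\ub(T)$ and keep the notation of Section \ref{subsec-visits}. Let
\[
V(y,r):=\sum_{z\in Z}(r-|y-z|)_+=\int_0^rN(y,t)\,\rd t,\qquad H(r):=\EE V(0,r)=\int_0^rh(t)\,\rd t .
\]
By Lemma \ref{lem-peaks} there is a sequence of radii $R\to\infty$ along which
\begin{equation}\label{peak}
\limsup\frac{H(tR)}{H(R)}\le t^{1+s}\qquad\text{for every $t>0$.}
\end{equation}
In this proof all limits are taken along this sequence, and all terms $o(1)$ are deterministic. We set
\[
m:=\frac{u}{2^s-1}\,\frac{H(R)}{R}\to\infty .
\]

\begin{lemma}\label{lem-intervals}
For each fixed $\ell>0$, almost surely every closed interval of length $\ell R$ contains at most $(\ell^s+o(1))\,m$ points of $Z$.
\end{lemma}

\begin{proof}
By \eqref{upper} we have
\begin{equation}\label{maxprinc}
V(y,r)\le uH(r)+u\,r_0h(r_0)
\end{equation}
for $y\in Z$. Between two consecutive points of $Z$, each summand of $V(y,r)$ is a convex function of $y$. Hence \eqref{maxprinc} holds for all $y\in\R$. Let $\Lambda_{y,w}(x):=(1-|x-y|/w)_+$. Then \eqref{peak} gives, for each fixed $w>0$,
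\begin{equation}\label{hat}
\sup_{y\in\R}\sum_{z\in Z}\Lambda_{y,wR}(z)=\sup_{y\in\R}\frac{V(y,wR)}{wR}\le\big((2^s-1)\,w^s+o(1)\big)\,m .
\end{equation}
For every integer $J\ge1$ we have on $[0,1]$ the identity
\[
1=\Lambda_{1/2,1/2}+\frac12\sum_{j=2}^J\big(\Lambda_{2^{-j},2^{-j}}+\Lambda_{1-2^{-j},2^{-j}}\big)+\Lambda_{0,2^{-J}}+\Lambda_{1,2^{-J}} .
\]
It follows by induction from $\Lambda_{0,2w}=\Lambda_{0,w}+\frac12\Lambda_{w,w}$ on $[0,\infty)$. We rescale the identity to the given interval and apply \eqref{hat} to each term. The number of points is then at most
\[
\Big((2^s-1)\,\ell^s\Big(\sum_{j=1}^J2^{-js}+2^{1-Js}\Big)+o(1)\Big)\,m .
\]
Since $\sum_{j\ge1}2^{-js}=1/(2^s-1)$ and $J$ is arbitrary, the lemma follows.
\end{proof}

We now come to the truncation. Fix $k\ge1$ and put $c:=k^{1/s}-k\ge0$.

\begin{lemma}\label{lem-trunc}
Let $y\in(0,1)$ and $\xi:=y^{1/s}$. Then
\[
\limsup\,\EE\Big(1-\frac{\tau_{\lceil ym\rceil}}R\Big)_+\le1-\xi-\frac1k\min\{c\,\xi,\,1-\xi\}.
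\]
\end{lemma}

\begin{proof}
Let $n:=\lceil ym\rceil$ and $Y_i:=(\tau_{in}-\tau_{(i-1)n})/R$ for $i=1,\dots,k$. These variables are identically distributed. Lemma \ref{lem-intervals}, applied to one block and to the union of the $k$ blocks, gives
\[
Y_i-\xi\ge-o(1),\qquad\sum_{i=1}^k(Y_i-\xi)\ge(ky)^{1/s}-k\xi-o(1)=c\,\xi-o(1).
\]
If some $Y_i$ exceeds $1$, then the sum of the truncated terms $\min\{Y_i,1\}-\xi$ is at least $1-\xi-o(1)$. If none does, the truncation has no effect. In both cases
\[
\sum_{i=1}^k\big(\min\{Y_i,1\}-\xi\big)\ge\min\{c\,\xi,\,1-\xi\}-o(1).
\]
It remains to take expectations and to use $(1-Y_1)_+=1-\min\{Y_1,1\}$.
\end{proof}

Since $-\tau_{-n}$ and $\tau_n$ have the same law,
\[
\frac{H(R)}R=1+2\sum_{n\ge1}\EE\Big(1-\frac{\tau_n}R\Big)_+=1+2m\int_0^\infty\EE\Big(1-\frac{\tau_{\lceil ym\rceil}}R\Big)_+\rd y .
\]
The integrand is at most $1$, and by Lemma \ref{lem-intervals} it vanishes for $y\ge1+o(1)$. We divide by $2m$ and apply Fatou's lemma together with Lemma \ref{lem-trunc}. Using
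\[
\min\{c\,\xi,1-\xi\}=(1-\xi)-(1-(1+c)\xi)_+,\qquad\int_0^1(1-b\,y^{1/s})_+\,\rd y=\frac{b^{-s}}{1+s}\quad(b\ge1),
\]
we find
\[
\frac{2^s-1}{2u}\le\frac1{1+s}\Big(1-\frac{1-(1+c)^{-s}}k\Big).
\]
Letting $u$ decrease to $\ub(T)$ gives \eqref{main-ineq}. \qed

\subsection{Proof of Proposition \ref{prop-edge}}
As in \cite{akw,kosloff}, we argue along a single orbit by means of the theorems of Egorov and Hopf. We may assume $\lb>0$. Fix $K>\ub/\lb$, and choose $0<l<\lb$ and $u>\ub$ with $u/l<K$. Put $b(r):=2\mu(E)a(r)$. Let $B\subset E$ be a set of positive measure on which $\Sigma_r\UU_E\le u\,b(r)$ for all $r$ beyond a fixed threshold.

Choose a point $x$ at which \eqref{betas} holds for $\UU_E$, Lemma \ref{known}(iii) holds, and Hopf's ratio theorem \cite[Thm. 2.2.5]{aa-book} holds for $T^{-1}$ and the functions $\UU_B$, $\UU_E$. Let $n_j\to\infty$ satisfy $S_{n_j}\UU_E(x)=o(a(n_j))$, and set
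\[
F(r):=\sum_{0\le i\le r}\UU_E(T^{-i}x).
\]
Fix $k\in\N$. By \eqref{doubling}, uniformly for $r\in[2^{-k}n_j,n_j]$ as $j\to\infty$,
\begin{equation}\label{one-sided}
(l-o(1))\,b(r)\le\Sigma_r\UU_E(x)-S_{n_j}\UU_E(x)-1\le F(r)\le u\,b(r).
\end{equation}

We claim that $F(2r)\le KF(r)$ for $r\in[2^{-k}n_j,n_j/2]$ and $j$ large. Let $p$ be the least integer such that $p\ge r$ and $T^{-p}x\in B$. The numbers of backward visits to $B$ up to the times $r$ and $p$ differ by at most one, so $F(p)\sim F(r)$ by Hopf's theorem. Since $K>1$, this proves the claim if $p\ge2r$. If $p<2r$, then \eqref{one-sided} applies at $p$, and
\[
F(2r)\le F(2p)=\Sigma_p\UU_E(T^{-p}x)\le u\,b(p)\le\Big(\frac ul+o(1)\Big)F(p).
\]
This proves the claim in the second case too.

Iterating the claim and using \eqref{one-sided}, we obtain $a(n_j)\le K^{k+1}a(2^{-k}n_j)$ for large $j$. As $k$ is arbitrary, $s(T)\le\log_2K$. We conclude by letting $K$ decrease to $\ub/\lb$. \qed

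\subsection{Proof of Theorems \ref{th-gap}, \ref{th-ratio} and \ref{th-index}}
Let $T\in\mathcal T_\eta$ and $\eps:=1-s(T)$. Lemma \ref{lem-qual} with $t=2$ shows that $\eps\to0$ as $\eta\to0$, uniformly in $T$. Suppose $\eps>0$, and apply Proposition \ref{prop-main} with $k=\lfloor1/(\eps\log^2(1/\eps))\rfloor$. Then
\[
k^{1/s}-k\sim k\,\eps\log(1/\eps)\to0,\qquad\frac{(1+s)(2^s-1)}2=1-O(\eps).
\]
Hence \eqref{main-ineq} gives $\eta\ge(1-o(1))\,\eps\log(1/\eps)$, that is
\begin{equation}\label{eps-bound}
\eps\le(1+o(1))\frac\eta{\log(1/\eta)} .
\end{equation}
This is trivially true also for $\eps=0$. By Proposition \ref{prop-edge},
\begin{equation}\label{ratio-bound}
\frac{\lb(T)}{\ub(T)}\le2^{\eps-1}\le\frac12+\Big(\frac{\log2}2+o(1)\Big)\frac\eta{\log(1/\eta)} .
\end{equation}

Conversely, by Proposition \ref{prop-ex} we can choose $\eps=\eps(\eta)\sim\eta/\log(1/\eta)$ so that $T_\eps\in\mathcal T_\eta$. This transformation has $s(T_\eps)=1-\eps$, and it shows that \eqref{eps-bound} and \eqref{ratio-bound} are asymptotically sharp. If $\ub(T)=1$, then Lemma \ref{lem-qual} applies with every $\delta$, so $a(tr)/a(r)\to t$ for all $t>1$. This proves Theorems \ref{th-ratio} and \ref{th-index}.

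Finally let $\ub(T)=1+\eta$. If $\eta>0$ is small, then \eqref{ratio-bound} gives
\[
\ub(T)-\lb(T)\ge(1+\eta)\Big(\frac12-o(\eta)\Big)\ge\frac12+\frac\eta4 .
\]
If $\eta=0$, then $s(T)=1$ and $\lb(T)\le1/2$ by Proposition \ref{prop-edge}. Together with Section \ref{subsec-trim}, this proves Theorem \ref{th-gap}. \qed

\section{Proofs of the statements from Section \ref{sec-examples}}\label{proofs-ex}

\noindent\textbf{Proof of Lemma \ref{lem-measure}.}
Implied constants are absolute unless they carry the subscript $\eps$. We set
\[
s:=1-\eps,\qquad q:=\lfloor\log(1/\eps)\rfloor,\qquad\gamma:=\eps\log q .
\]
Thus $\gamma/\eps\to\infty$, while $\gamma=o(\eps\log(1/\eps))$ and $\gamma q^{-1/4}=o(\eps)$.

\smallskip
\emph{The construction.} Let $F$ be the continuous distribution function on $[0,1]$ with $F(t)=t^s$ on $[0,1/4]$, with $F(1-t)=1-F(t)$, and which is affine on $[1/4,3/4]$. We write $F(I)$ for the mass of an interval $I$, and we put $d(t):=\min\{t,1-t\}$. The slope on $[1/4,3/4]$ is $2-4^\eps$, which is less than $s4^\eps$ for small $\eps$. Hence $F'(t)$ is a non-increasing function of $d(t)$, and
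\begin{equation}\label{density}
F'(t)=(1+O(\eps))\,d(t)^{-\eps}.
\end{equation}
The inequality $F(t)\le t^s$ holds on $[3/4,1]$ by the subadditivity of $t^s$, and then on $[1/4,3/4]$ by concavity. Therefore
\begin{equation}\label{profile}
F(I)\le F(|I|)\le|I|^s\qquad\text{for every interval $I\subset[0,1]$.}
\end{equation}

Divide each interval $[2^{-j-1},2^{-j}]$ with $j\ge1$, and its reflection in $1/2$, into $q$ equal \emph{cells}. On a cell $J$ we have $q|J|\le d\le2q|J|$. Hence, by \eqref{density},
\[
\ell_J:=F(J)^{1/s}=(1-\gamma+O(\eps))\,|J| .
\]
Let $Q_J\subset J$ be the closed interval of length $\ell_J$ concentric with $J$. Both components of $J\setminus Q_J$ have length at least $\gamma|J|/3$. Let $\phi_J$ be the increasing affine map of $[0,1]$ onto $Q_J$, and let $\nu$ be the probability measure determined by
\[
\nu=\sum_JF(J)\,\nu\circ\phi_J^{-1}.
\]
It is non-atomic and symmetric about $1/2$, and its support lies in $\{0,1\}\cup\bigcup_JQ_J$. A \emph{copy} is the image of $[0,1]$ under a finite, possibly empty, composition of the maps $\phi_J$. Its \emph{children} are the images of the intervals $Q_J$ under the same composition. The restriction of $\nu$ to a copy $Q$ is $|Q|^s$ times an affine image of $\nu$.

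The function $\Psi(t):=\nu([0,t])$ agrees with $F$ at the endpoints of the cells. Let $D:=\sup_t|\Psi(t)-t|$. On a cell $J$, we compare both $\Psi$ and $F$ with their common chord and find $|\Psi-F|\le F(J)(D+O(\gamma))$. Since $F(J)\le1/2$ and $\sup_t|F(t)-t|=O(\eps)$, this gives $D=O(\gamma)$. Hence
\begin{equation}\label{cell-error}
|\Psi-F|=O(\gamma F(J))\qquad\text{on each cell $J$.}
\end{equation}
Since $F(J)=O(F(t)/q)$ for $t\in J$, we obtain in particular
\begin{equation}\label{ends}
\nu([0,t])=\nu([1-t,1])=(1+o(\eps))\,F(t),\qquad\text{uniformly in $t\in(0,1]$.}
\end{equation}

\smallskip
\emph{Property (a).} We may assume that $I$ is closed and has distinct endpoints in $\supp\nu$. After rescaling, we may also assume that $[0,1]$ is the smallest copy containing $I$. If $I$ contains $0$ or $1$, we use \eqref{ends} and \eqref{profile}. Otherwise $I$ meets a finite number $n\ge2$ of the intervals $Q_J$, in pieces of lengths $\alpha_1,\dots,\alpha_n$. Each piece contains an endpoint of its $Q_J$ such that the adjacent component of $J\setminus Q_J$ lies in $I$. So $|I|\ge(1+\gamma/3)\sum_i\alpha_i$. By \eqref{ends}, \eqref{profile} and H\"older's inequality,
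\[
\nu(I)\le(1+o(\eps))\sum_{i=1}^n\alpha_i^s\le(1+o(\eps))\,n^\eps\,(1+\gamma/3)^{-s}\,|I|^s .
\]
Since $(1+\gamma/3)^s\ge e^{\gamma/4}=q^{\eps/4}$, this proves (a) if $n\le q^{1/4}$. Let now $n>q^{1/4}$. Any $q$ consecutive cells have comparable masses, so each of the two extreme cells meeting $I$ has mass $O(q^{-1/4}F(I))$. By \eqref{cell-error} we get $\nu(I)\le(1+O(\gamma q^{-1/4}))F(I)$, and (a) follows from \eqref{profile}.

\smallskip
\emph{Property (b).} We rescale to $[0,1]$ the smallest copy which contains $x$ and has length at least $4r$. We then still have $r\le1/4$. If $d(x)\le r$, then $B(x,r)$ contains $[0,r]$ or $[1-r,1]$, and \eqref{ends} gives the claim. Otherwise $B(x,r)\subset(0,1)$ and $x\in Q_J$ for a cell with $\ell_J<4r$. Then $d=O(qr)$ on $B(x,r)$, and all the cells meeting $B(x,r)$ have length $O(r)$. By \eqref{density}, \eqref{profile} and \eqref{cell-error},
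\[
\nu(B(x,r))\ge(1-O(\eps))\,2r\,(qr)^{-\eps}-O(\gamma r^s)\ge r^s .
\]

\smallskip
\emph{A decomposition into blocks.} Let $0<L\le1$, and apply the following rule starting from $Q=[0,1]$. If $|Q|\le8qL$, we keep the copy $Q$. Otherwise we choose $j\ge2$ with $2^{-j}|Q|\in(2qL,4qL]$ and keep the two end intervals of $Q$ of length $2^{-j}|Q|$. The children of $Q$ outside these end intervals are finitely many and have length at least $L$, and we apply the rule to each of them. The procedure stops after finitely many steps. We call the intervals that are kept the \emph{$L$-blocks}. They are disjoint, they cover $\supp\nu$, and each $L$-block $I$ satisfies
\[
L\le|I|\le8qL,\qquad\nu(I)=|I|^s .
\]

\smallskip
\emph{Property (c).} We use the renewal method for self-similar sets, as in Lalley \cite{lalley}. Let
\[
P(r):=(2r)^{-s}\,(\nu\times\nu)\{(x,y):|x-y|\le r\}.
\]
This function is bounded by (a), and it tends to $0$ as $r\to\infty$. By self-similarity,
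\[
P(r)=\sum_JF(J)\,P(r/\ell_J)+\psi(r),
\]
where $\psi(r)\le(2r)^{-s}$ is the contribution of the pairs lying in different cells. For such a pair, with $x\in Q_J$, we have $r\ge\gamma|J|/3$ and so $d(x)\le6qr/\gamma$. Hence $\psi(r)=O_\eps(r^s)$ by (a). Moreover $\psi$ is continuous, since $\nu$ has no atoms. Iterating the equation we get
\[
P(e^{-t})=\sum_{n\ge0}\EE\,\psi(e^{W_n-t}),
\]
where $(W_n)$ is a random walk from $0$ whose step equals $-\log\ell_J$ with probability $F(J)$. The step is positive and has finite mean. The group generated by its values contains $\log2$ and
\[
\frac1s\log\frac{(q+2)^s-(q+1)^s}{(q+1)^s-q^s}.
\]
For each $q$ the last expression is a non-constant analytic function of $s$. So the step is non-arithmetic for all $\eps$ outside a countable set. The function $t\mapsto\psi(e^{-t})$ is continuous and decays exponentially at $\pm\infty$. By the key renewal theorem \cite[Ch. XI]{feller}, $P(r)$ therefore has a limit $c_\eps$ as $r\to0$.

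For a copy $Q$, property (a) bounds the contribution of the points within distance $r$ of its ends, and we get
\[
\frac1{\nu(Q)}\int_Q\frac{\nu(B(x,r))}{(2r)^s}\,\rd\nu(x)=P(r/|Q|)+O\big((r/|Q|)^s\big).
\]
Now let $\nu(I)/r^s\to\infty$, and choose $L$ with $L/r\to\infty$ and $L^s/\nu(I)\to0$. Up to mass $O_\eps(L^s)$, the interval $I$ is a union of $L$-blocks. A block which is not a copy is an end interval of a copy, and its mass is carried by children of that copy. The children shorter than $\sqrt{Lr}$ lie within $O_\eps(\sqrt{Lr})$ of the end, so they have total mass $o(L^s)$. Thus all but a vanishing proportion of $\nu(I)$ is carried by disjoint copies $Q\subset I$ with $|Q|\ge\sqrt{Lr}$. The integrand in (c) is bounded, so (c) follows.

\smallskip
\emph{The lower bound for $c_\eps$.} Let $r\le\eps$ and let $I$ be an $L$-block with $L=r/\eps$. Put $n:=\lceil1/\eps\rceil$, $\delta:=r/n$ and $m_i:=\nu(I\cap[i\delta,(i+1)\delta))$. By (a) we have $m_i\le w:=(1+\eps)\delta^s$. Let $U$ be the set of integers at distance less than $n$ from some $i$ with $m_i>0$. Then $\#U\le(1+O(\eps))|I|/\delta$. Summing the inequality $(w-m_i)(w-m_j)\ge0$ over $i\in U$ and $|j-i|<n$, we obtain
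\[
\int_I\nu(B(x,r))\,\rd\nu(x)\ge\sum_{|i-j|<n}m_im_j\ge(2n-1)\,w\,\big(2\nu(I)-w\,\#U\big).
\]
Let $\theta:=(|I|/\delta)^\eps=1+O(\eps\log(1/\eps))$. Then $w\,\#U\le(1+O(\eps))\,\theta\,\nu(I)$ and $2-\theta=\theta^{-1}+O(\eps)$. Hence the right-hand side is at least
\[
(1-O(\eps))\,2r\,|I|^{-\eps}\,\nu(I)\ge(1-O(\eps))\,(2r)^s\,(\eps/q)^\eps\,\nu(I).
\]
Summing over the blocks gives $P(r)\ge1-\eps\log(1/\eps)-O(\gamma)$, and the same bound holds for $c_\eps$. \qed

\vskip0.4cm
\noindent\textbf{Proof of Proposition \ref{prop-ex}.}
Fix $\eps$ and $\nu$ as in Lemma \ref{lem-measure}. Let $A_+=1+o(\eps)$ and $A_-=1-o(\eps)$ be the constants in (a) and (b). For a large integer $M$ put $R:=M^{1/s}$ and
\[
x_i:=\min\{x\in[0,1]:\nu([0,x])=i/M\}\in\supp\nu,\qquad y_i:=Rx_i,\qquad0\le i\le M .
\]
Let $N_i(r):=\#\{j:|y_j-y_i|\le r\}$. Then $N_i(r)=M\nu(B(x_i,r/R))+O(1)$. Hence for $r\le R/4$
\begin{equation}\label{disc1}
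A_-\,r^s-O(1)\le N_i(r)\le A_+(2r)^s+O(1).
\end{equation}
The function $x\mapsto\nu(B(x,r/R))$ is the difference of the two monotone functions $\nu((-\infty,x\pm r/R])$. On $[x_i,x_{i+n}]$ each of them varies by at most $(n+O(r^s))/M$. Comparing sums with integrals and using (c), we get
\begin{equation}\label{disc2}
\frac1n\sum_{j=i+1}^{i+n}N_j(r)=(c_\eps+o(1))(2r)^s+O(1)\qquad\text{as }n/r^s\to\infty,
\end{equation}
uniformly in $M$ and $i$.

We now replace the gaps $y_i-y_{i-1}$ by the positive integers $\varphi_i:=\lceil y_i-y_{i-1}\rceil$, and we denote the new counts by $N_i'(r)$. The distance between the points with indices $i$ and $j$ increases by at most $|i-j|$. So by \eqref{disc1} there is a constant $C$ such that for large $r\le R/4$
\[
N_i(r-Cr^s)\le N_i'(r)\le N_i(r).
\]
Since $s<1$, the estimates \eqref{disc1} and \eqref{disc2} hold also for $N_i'$, with $O(1)$ replaced by an error which is uniformly $o(r^s)$ as $r\to\infty$.

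Extend $\varphi_1,\dots,\varphi_M$ periodically, and let $\mathbb P_M$ be the uniform distribution on the shifts of this sequence in $\N^\Z$. By the lower bound in \eqref{disc1}, two gaps longer than $r$ are separated by at least $r^s/2$ points when $r$ is large and $r\le R/4$. Hence $(\mathbb P_M)$ is tight, and it has a shift-invariant limit point $\mathbb P$. For fixed integers $r$ and $n$, the two estimates for $N'$ involve a bounded number of consecutive gaps, and they hold at all but $O(n+r)$ of the $M$ positions. Thus they hold $\mathbb P$-almost surely, simultaneously for all admissible $r$ and $n$. We choose an ergodic component of $\mathbb P$ for which they hold almost surely, and we let $T_\eps$ be the tower over it, with base $E$.

By \eqref{disc1}, as $r\to\infty$,
\[
(A_--o(1))\,r^s\le\Sigma_r\UU_E\le(A_++o(1))(2r)^s\qquad\text{uniformly a.e. on $E$.}
\]
By \eqref{disc2} and stationarity,
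\[
2a(r)\sim\int_E\Sigma_r\UU_E\,\rd\mu\sim c_\eps(2r)^s .
\]
The visits to $E$ have density zero, so the tower has infinite measure. The last two displays show that it is boundedly rationally ergodic, with
\[
\ub(T_\eps)\le\frac{A_+}{c_\eps},\qquad\lb(T_\eps)\ge\frac{2^{-s}A_-}{c_\eps}.
\]
The first inequality gives the stated bound for $\ub(T_\eps)$. Together the two inequalities give $\lb(T_\eps)/\ub(T_\eps)\ge(1-o(\eps))\,2^{\eps-1}$, which is the stated bound for the ratio. \qed

\appendix

\section{Growth indices and P\'olya peaks}\label{app}

The \emph{lower index} of a positive non-decreasing function $g$ on $(0,\infty)$ is the supremum of the numbers $p$ for which
\[
\liminf_{t,r\to\infty}\frac{g(tr)}{t^p\,g(r)}>0
\]
(see \cite[Ch. 2]{bgt}). It does not change if $g$ is multiplied by a function which stays bounded away from $0$ and $\infty$ for large $r$. By iteration, it is at least $p$ whenever $\liminf_rg(2r)/g(r)\ge2^p$. We use the following case of the theorem of Drasin and Shea.

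\begin{theorem}[{\cite{ds}, see also \cite[\S2.5]{bgt}}]\label{th-ds}
Let $g$ be positive, continuous, non-decreasing and unbounded, with finite lower index $p$. Then there is a sequence $R_n\to\infty$ such that
\[
\limsup_{n\to\infty}\frac{g(tR_n)}{g(R_n)}\le t^p\qquad\text{for every $t>0$.}
\]
\end{theorem}

\begin{lemma}\label{lem-peaks}
Let $h$ be as in Section \ref{subsec-visits} and let $H(r)=\int_0^rh(t)\,\rd t$. Then \eqref{peak} holds with $s=s(T)$ along some sequence $R\to\infty$.
\end{lemma}

\begin{proof}
We have $\frac r2h(r/2)\le H(r)\le r\,h(r)$. By \eqref{doubling}, the ratio $H(r)/(r\,a(r))$ is therefore bounded away from $0$ and $\infty$ for large $r$. Hence the lower index of $H$ is $1+s(T)$, and Theorem \ref{th-ds} applies.
\end{proof}

\end{document}
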